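\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Laguerre Polynomials With Infinitely Many Missing Degrees]{Exceptional Laguerre Polynomials With Infinitely Many Missing Degrees: A Classification Theorem, A New Lacunary Class And A M\"{u}ntz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33C45, 34M03, 42C05. Secondary: 11G50, 12H25, 34B24.}
\keywords{exceptional orthogonal polynomials, Bochner's theorem, Laguerre polynomials, Darboux transformation, product formula, M\"{u}ntz theorem.}

\begin{abstract}
Bochner's theorem (1929) lists the second-order differential expressions with a polynomial eigenfunction of every degree. In 2019, Garc\'{\i}a-Ferrero, G\'{o}mez-Ullate and Milson proved that allowing finitely many degrees to be missing produces only Darboux transforms of these. We remove the restriction on the degrees for the Laguerre class, in which the leading coefficient grows linearly. The only hypothesis is that there are infinitely many polynomial eigenfunctions. The coefficients may be arbitrary complex rational functions, and no weight or density of degrees is assumed.

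We prove that exactly two things can happen. Either only finitely many degrees are missing and the expression is a Darboux transform of Laguerre's, or the degrees are, with finitely many exceptions, the integer values of a quadratic polynomial and the expression is a Darboux transform of an explicit three-parameter model. The key step is arithmetic and rests on the product formula. The second case yields a new class of orthogonal polynomials, whose simplest instance has the degrees $0,3,8,15,\ldots$. We also prove a M\"{u}ntz theorem: on the half-line, the polynomial eigenfunctions are complete if and only if the reciprocals of their degrees have a divergent sum.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\mathbb{N}_0$ have infinite complement, and consider a sequence of polynomials $\{p_n\}_{n\in\mathbb{N}_0\setminus A}$ such that:
\begin{enumerate}
\item[(a)] $p_n$ has degree $n$;
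\item[(b)] every $p_n$ is an eigenfunction of one differential expression
\[
\ell[y]=a_2(x)y''+a_1(x)y'+a_0(x)y;
\]
\item[(c)] $\ell$ has no polynomial eigenfunction whose degree belongs to $A$;
\item[(d)] the $p_n$ are orthogonal on an interval with respect to a positive weight with finite moments.
\end{enumerate}
The case $A=\varnothing$ leads to the classical families \cite{Bochner}. When $A$ is finite and non-empty, one speaks of \textit{exceptional orthogonal polynomials}. Their systematic study began with G\'{o}mez-Ullate, Kamran and Milson \cite{GKM09}. Quesne \cite{Quesne} related them to the Darboux transformation, and Odake and Sasaki \cite{OS} found families with $|A|$ arbitrarily large. Liaw, Littlejohn, Milson and Stewart \cite{LLMS} added the Type III Laguerre family to Types I and II and carried out the spectral analysis of all three. They also suggested that the completeness of these systems points to M\"{u}ntz-type theorems in weighted $L^2$-spaces.

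The closest predecessor of the present work is the theorem of Garc\'{\i}a-Ferrero, G\'{o}mez-Ullate and Milson \cite{GGM}. It states that if (a)--(c) hold with $A$ finite, then $\ell$ is a Darboux transform of an expression on Bochner's list. Its proof, like those of Duistermaat and Gr\"{u}nbaum \cite{DG} and Oblomkov \cite{Oblomkov}, passes through trivial monodromy, which is deduced from the finiteness of $A$. For rational Schr\"{o}dinger potentials, Combot \cite{Combot} obtained a classification assuming solvability at \emph{every} energy. Acosta-Hum\'{a}nez, Morales-Ruiz and Weil \cite{AMW} studied the set of energies with closed-form solutions for polynomial potentials and other particular families.

In this paper, we allow $A$ to be infinite and its complement to be arbitrarily sparse. We say that $\ell$ is of \textit{Laguerre class} if its coefficients are rational and $a_2(x)/x$ has a finite non-zero limit at infinity. Rationality is no restriction, since three independent polynomial eigenfunctions force it. Let $D(\ell)$ be the set of degrees of the polynomial eigenfunctions of $\ell$. Our main result (Theorem \ref{Main}) classifies all expressions of Laguerre class for which $D(\ell)$ is infinite, without using (d). In particular, $D(\ell)$ is always finite, or cofinite, or equal up to a finite set to
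\[
\mathbb{N}_0\cap\{q(s)\mid s\in\mathbb{N}_0\}
\]
for a quadratic polynomial $q$. When $a_2(x)=-x$, as for Types I--III, the third case does not occur: infinitely many polynomial eigenfunctions force all but finitely many degrees to be present.

The difficulty is already visible for
\[
\ell[y]=-xy''+\Big(x-a-\frac{bx}{x-c}\Big)y'+\frac{d}{x-c}\,y\qquad(c\neq0,\ b\notin\mathbb{Z}).
\]
Here $n\in D(\ell)$ means that a certain tridiagonal determinant of order $n+1$ vanishes, and we must prove that it is non-zero for \emph{every} large $n$. For real parameters and $c>0$, the point $c$ lies in the oscillatory region, so an estimate of size alone cannot be expected to do this. We estimate the values of a hypothetical eigenpolynomial at two singular points in every absolute value of a number field, and we contradict the product formula.

Arithmetic methods have a long history in this subject; see, for example, the work of Filaseta and Lam \cite{FL} on Laguerre polynomials. Recently Kadets and Mangoubi \cite{KM} studied common zeros of Legendre polynomials $2$-adically, and Deng \cite{Deng} proved their irreducibility by comparing real and $p$-adic bounds for a resultant. Our $p$-adic estimate is in the spirit of the bounds of Dwork and Robba \cite{DR}, but we prove it directly. We do not solve the corresponding problem for the Hermite and Jacobi classes; see Remark \ref{Limits}.

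The paper is arranged in the following way. Section \ref{Local} normalizes $\ell$ and describes its solutions near a point. Section \ref{Arithmetic} contains the arithmetic finiteness theorem (Theorem \ref{Finiteness}). In Section \ref{Classification}, we deduce the classification (Theorem \ref{Main}) and a version for quasi-rational eigenfunctions (Theorem \ref{Quasi}). In Section \ref{Lacunary}, we introduce the lacunary exceptional Laguerre polynomials, which satisfy (a)--(d) with $A$ infinite. There we compute their norms (Theorem \ref{New Class}) and prove the M\"{u}ntz theorem (Theorem \ref{Muntz}). The Appendix lists examples.\medskip

\underline{Notation}: We write $\mathbb{N}=\{1,2,\ldots\}$ and $\mathbb{N}_0=\{0,1,\ldots\}$. The space of complex polynomials is $\mathcal{P}$, and $\mathcal{P}_n$ consists of those of degree at most $n$. The classical Laguerre polynomials are $L_j^{\alpha}$. The letter $C$ denotes positive constants, which may change from line to line and never depend on the degree $n$.

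\section{Expressions of Laguerre Class and Their Local Solutions\label{Local}}

The models for the classification are the expressions
\begin{equation}\label{model}
\ell^{\alpha,\beta,\gamma}[y]:=-\frac{x^2y''+(\alpha+1-x)xy'+\gamma y}{x-\beta}.
\end{equation}
Up to a Liouville transformation, they belong to the confluent family of Natanzon \cite{Natanzon}. The classical Laguerre expression is $\ell^{\alpha}:=\ell^{\alpha,0,0}$. If
\begin{equation}\label{indicial}
s^2+\alpha s+\gamma=\beta\lambda,
\end{equation}
then the substitution $y=x^sf$ turns $\ell^{\alpha,\beta,\gamma}[y]=\lambda y$ into $\ell^{2s+\alpha}[f]=(\lambda-s)f$. Consequently,
\begin{equation}\label{model eigenfunctions}
x^sL_j^{2s+\alpha}(x)
\end{equation}
is an eigenfunction of \eqref{model}, with eigenvalue $\lambda=s+j$, whenever $j\in\mathbb{N}_0$ and \eqref{indicial} holds.

Following \cite{GGM}, we say that $\ell$ is \textit{Darboux connected} to $\ell_0$ if $\ell\circ T=T\circ\ell_0$ for some non-zero linear differential expression $T$ with rational coefficients. By \cite[Section 3]{GGM}, this holds exactly when $\ell$ arises from $\ell_0$ by a rational gauge transformation or by a finite chain of rational factorizations $B_1B_2+\lambda\mapsto B_2B_1+\lambda$.

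\begin{lemma}\label{Normalization}
Suppose $\ell$ is of Laguerre class and $D(\ell)$ is infinite. After rescaling $x$ and replacing $\ell$ by $c_1\ell+c_2$, the equation $\ell[y]=\lambda y$ becomes
\begin{equation}\label{ode}
y''+Py'+(Q+\lambda R)y=0,
\end{equation}
where $R=-1/a_2$ and, as $x\to\infty$,
\begin{equation}\label{infinity}
P=-1+O(x^{-1}),\qquad Q=O(x^{-2}),\qquad R=x^{-1}+O(x^{-2}).
\end{equation}
For each $n\in D(\ell)$ there is exactly one monic eigenpolynomial $y_n$ of degree $n$, and its eigenvalue is $n$. Its coefficients lie in the $\mathbb{Q}$-algebra generated by the Laurent coefficients of $P,Q,R$ at infinity.

\begin{proof}
For an eigenpolynomial $y$ of degree $n$ we have $a_1y'/y+a_0=\lambda+O(x^{-1})$, where $y'/y=n/x+O(x^{-2})$. If $a_1/x$ or $a_0$ were unbounded, their leading terms would have to cancel, and this happens for at most one $n$. Hence $a_1=cx+O(1)$ and $\lambda=cn+a_0(\infty)$. Since eigenspaces have dimension at most two, $c\neq0$. We may therefore arrange that $c=1$ and $a_0(\infty)=0$, and then rescale $x$ so that $a_2=-x+O(1)$. This gives \eqref{infinity}.

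The left side of \eqref{ode} sends $x^j$ to $(\lambda-j)x^{j-1}+O(x^{j-2})$. Thus the coefficients of $y_n$ are determined from the top down, dividing only by non-zero integers.
\end{proof}
\end{lemma}

From now on, unless stated otherwise, $\ell$ is normalized as in Lemma \ref{Normalization} and $D(\ell)$ is infinite. Translations of $x$ preserve this normalization.

Fix $\xi\in\mathbb{C}$ and put $z=x-\xi$. Let $k$ be the order of the pole of $P$ at $\xi$, with $k=1$ if there is no pole. Since $Q+nR=-(y_n''+Py_n')/y_n$ for more than one $n$, both $Q$ and $R$ have poles of order at most $k+1$. Write
\[
z^kP=\sum_{j\geq0}P_jz^j,\qquad z^{k+1}(Q+nR)=\sum_{j\geq0}Q_jz^j,
\]
so that each $Q_j$ is an affine function of $n$. Write also
\[
y_n=z^sg(z),\qquad g=\sum_{m=0}^{n-s}g_mz^m,\qquad g_0\neq0,\quad g_{n-s}=1.
\]
The lowest coefficient in \eqref{ode} gives $s(s-1)+P_0s+Q_0=0$ if $k=1$, and $P_0s+Q_0=0$ if $k\geq2$. The remaining coefficients give, for $m\geq1$,
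\begin{equation}\label{recurrence}
I_mg_m=-\sum_{j<m}\big((s+j)P_{m-j}+Q_{m-j}\big)g_j-\varepsilon(s+m-k+1)(s+m-k)g_{m-k+1}.
\end{equation}
Here $g_j=0$ for $j<0$, and
\[
\begin{array}{llll}
\varepsilon=0, & I_m=m(m+\tau), & \tau:=2s+P_0-1, & \text{if }k=1,\\[2pt]
\varepsilon=1, & I_m=P_0m, & & \text{if }k\geq2.
\end{array}
\]
When $k=1$, the two Frobenius exponents at $\xi$ are $s$ and $s-\tau$.

We say that $y_n$ is \textit{pinned} at $\xi$ if $I_m\neq0$ for all $m\geq1$. In this case $g_0$ determines $y_n$ through \eqref{recurrence}. If $k\geq2$, every $y_n$ is pinned. If $k=1$, then $y_n$ is pinned unless the other exponent exceeds $s$ by a positive integer. At an ordinary point of \eqref{ode}, being pinned means that $y_n(\xi)=0$.

\section{An Arithmetic Finiteness Theorem\label{Arithmetic}}

In the next two subsections, $K$ is a number field, $P,Q,R\in K(x)$ and $\xi\in K$. We assume that $n\geq2$ and that $y_n$ is pinned at $\xi$. By Lemma \ref{Normalization}, $y_n\in K[x]$.

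For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the ordinary or the $p$-adic absolute value on $\mathbb{Q}$. With $d_v=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$, the product formula reads
\[
\sum_vd_v\log|a|_v=0\qquad(a\in K^{\times}).
\]
The weights $d_v$ above each place of $\mathbb{Q}$ add up to $1$. We omit the subscript $v$ when it is fixed.

\subsection{The Archimedean Estimate}

The first proof uses the maximal term and central index of Wiman--Valiron theory.

\begin{lemma}\label{Archimedean}
At each archimedean place, $\log|g_0|\geq n\log n-Cn$.

\begin{proof}
We may assume that $n$ is large. Write $y_n=\sum b_jz^j$. Let $M(r)=\max_j|b_j|r^j$, and let $\nu(r)\leq n$ be the largest index at which this maximum is attained. Then $\log M(r)$ is piecewise linear in $\log r$, with slope $\nu(r)$.

For a Laurent series $f=\sum f_jz^j$ put $\|f\|_r=\sum|f_j|r^j$. On a circle $|z|=r$ free of poles, compare the coefficients of $z^{\nu(r)}$ in
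\[
z^2y_n''=-(zP)(zy_n')-z^2(Q+nR)y_n.
\]
This gives
\[
\nu(r)(\nu(r)-1)\leq n\big(\|zP\|_r+\|z^2Q\|_r+\|z^2R\|_r\big).
\]
By \eqref{infinity} and the bounds on the poles at $\xi$, there are constants $r_1\leq1\leq r_2$ such that
\[
\nu(r)\leq C\sqrt{nr^{1-k}}\quad(r\leq r_1),\qquad \nu(r)\leq C\sqrt{nr}\quad(r\geq r_2).
\]
We take $r_1$ so small that, in addition, $|P_j|r_1^j\leq C$ and $|Q_j|r_1^j\leq Cn$ for all $j$. Put $r_0=r_1$ if $k=1$, and $r_0=r_1n^{-1/(k-1)}$ if $k\geq2$. Using $\nu\leq n$ on $[r_1,r_2]$, we obtain
\[
\log M(n)-\log M(r_0)=\int_{r_0}^n\nu(r)\,\frac{dr}{r}\leq Cn.
\]
Since $y_n$ is monic, $M(n)\geq n^n$. It remains to prove that $M(r_0)\leq C^n|g_0|$.

We have $|I_m|\geq m/C$. For $k=1$, this is because $m+\tau$ is a non-zero element of $P_0+\mathbb{Z}$. For $k\geq2$ we also have $n^2r_0^{k-1}\leq n$. Hence, by \eqref{recurrence}, the numbers $G_m=|g_m|r_0^m$ satisfy
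\[
G_m\leq\frac{Cn}{m}\sum_{j<m}G_j\qquad(1\leq m\leq n-s).
\]
Therefore
\[
M(r_0)\leq\sum_mG_m\leq|g_0|\prod_{m=1}^n\Big(1+\frac{Cn}{m}\Big)\leq|g_0|\,\frac{(C+1)^nn^n}{n!},
\]
and $n^n/n!\leq e^n$ finishes the proof.
\end{proof}
\end{lemma}

\subsection{The Non-Archimedean Estimates}

Call a finite place $v$ \textit{good} if
\begin{enumerate}
\item[(i)] $v$ is unramified over $\mathbb{Q}$;
\item[(ii)] $|P_j|_v\leq1$ and $|Q_j|_v\leq1$ for all $j$ and all $n$;
\item[(iii)] $|P_0|_v=1$ in the case $k\geq2$.
\end{enumerate}
The $P_j$ and $Q_j$ come from the Taylor coefficients of three fixed rational functions, so all but finitely many places are good.

When $k=1$, define
\[
\Pi=\prod_{m=1}^n(m+\tau),\qquad\delta_v=\min_{1\leq m\leq n}|m+\tau|_v.
\]
Each factor of $\Pi$ is a non-zero number $P_0+j$, where $j$ is an integer and $0\leq j\leq3n$. Its logarithmic height is $O(\log n)$, so the product formula gives
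\begin{equation}\label{Liouville}
\delta_v\geq n^{-C},\qquad\text{with $C$ independent of $v$}.
\end{equation}

\begin{lemma}\label{Nonarchimedean}
Let $v$ lie above the prime $p$.
\begin{enumerate}
\item[$(a)$] We have $\log|g_0|\geq-Cn$, where $C$ may depend on $v$.
\item[$(b)$] If $v$ is good, $k=1$ and $p>n$, then $|g_0|\geq|\Pi|$.
\item[$(c)$] Suppose $v$ is good. If $k\geq2$, or if $k=1$ and the residue class of $P_0$ is not in $\mathbb{F}_p$, then $|g_0|\geq1$.
\item[$(d)$] If $v$ is good and $k=1$, then $|g_0|\geq\delta_v\,p^{-N/(p-1)}$, where $N$ is the number of zeros of $g$ in the disc $|z|<1$ of $\mathbb{C}_p$.
\end{enumerate}

\begin{proof}
$(a)$ and $(b)$: Choose $r\leq1$ and $C\geq1$ such that $|P_j|r^j$, $|Q_j|r^j$ and $|I_m|$ are all at most $C$. By \eqref{recurrence} and the ultrametric inequality,
\[
r^{n-s}=|g_{n-s}|r^{n-s}\leq|g_0|\prod_{m=1}^n\frac{C}{|I_m|}.
\]
The product of the $I_m$ is $n!\,\Pi$ if $k=1$ and $n!\,P_0^n$ if $k\geq2$. At a good place we may take $r=C=1$, and $(b)$ follows.

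For $(a)$, note that $|n!|\geq p^{-n}$. If $k=1$ and $\delta_v=|m_0+\tau|$, then $|m+\tau|\geq|m-m_0|$ for $1\leq m\leq n$. Hence $|\Pi|\geq\delta_v|n!|$, and we apply \eqref{Liouville}.\medskip

\underline{A residue inequality}: Let $v$ be good, and write $|f|_r=\max_j|f_j|r^j$ for the multiplicative Gauss norm. Put $\widetilde{P}=P+2s/z$. Equation \eqref{ode} has no singular point in $0<|z|<1$. Every zero $\zeta$ of $g$ in the open unit disc is therefore simple, and $g''(\zeta)=-\widetilde{P}(\zeta)g'(\zeta)$.

Suppose that $F=\sum_{m\geq0}F_mz^m$ converges on $|z|\leq r<1$. Put $\Lambda=F/z$, and suppose that $\Lambda'+\widetilde{P}\Lambda$ vanishes at every zero of $g$ in this disc. We claim that
\begin{equation}\label{residue}
\frac{|F_0|}{|g_0|^2}\leq\frac{|F|_r}{|g|_r^2}.
\end{equation}
The residue of $\Lambda/g^2$ at such a zero $\zeta$ is
\[
\frac{\Lambda'g'-\Lambda g''}{(g')^3}(\zeta)=\frac{\Lambda'+\widetilde{P}\Lambda}{(g')^2}(\zeta)=0.
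\]
So the sum of its residues in the disc is $F_0/g_0^2$.

To bound this sum, factor $g=h\widetilde{h}$, where $h$ is monic of degree $d$ and carries the zeros in the disc. The series $H=F/\widetilde{h}^2=\sum H_mz^m$ converges on the disc. The residues of $z^{m-1}/h^2$ add up to the complete symmetric polynomial of degree $m-2d$ in the zeros of $h^2$, which is $0$ if $m<2d$. This has absolute value at most $r^{m-2d}$. Hence the residues of $\Lambda/g^2=H/(zh^2)$ have a sum of absolute value at most $|H|_rr^{-2d}=|F|_r/|g|_r^2$. This proves \eqref{residue}.\medskip

$(c)$: Define $F$ by $z^k(\Lambda'+\widetilde{P}\Lambda)=g/z$, that is,
\[
z^{k-1}(zF'-F)+z^k\widetilde{P}F=g.
\]
In the coefficient of $z^m$, the unknown $F_m$ is multiplied by $m+\tau$ if $k=1$ and by $P_0$ if $k\geq2$. In both cases this is a unit. The earlier $F_j$ are multiplied by $v$-adic integers. Hence $|F_0|=|g_0|$ and $|F_m|\leq\max_{j\leq m}|g_j|$. For every $r<1$, the series $F$ thus converges and $|F|_r\leq|g|_r$. By \eqref{residue}, $|g_0|\geq|g|_r$. Letting $r\to1$ and recalling that $g$ is monic gives $(c)$.\medskip

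$(d)$: Let $U$ be the power series with $U(0)=1$ and $U'/U=\sum_{j\geq1}P_jz^{j-1}$, so that $\widetilde{P}=(\tau+1)/z+U'/U$. All derivatives of $1/U$ at $0$ are $v$-adic integers, and $|m!|\geq p^{-m/(p-1)}$. Therefore, for $r<p^{-1/(p-1)}$, the series $1/U$ converges on $|z|\leq r$ and $|1/U|_r=1$. Put
\[
F=\frac{1}{U}\Big(g_0+\tau\sum_{m=1}^{n-s}\frac{g_mz^m}{m+\tau}\Big).
\]
Differentiation gives $\Lambda'+\widetilde{P}\Lambda=\tau g/(z^2U)$. Moreover, $F_0=g_0$ and $|F|_r\leq|g|_r/\delta_v$. By \eqref{residue},
\[
|g_0|\geq\delta_v|g|_r=\delta_v\prod_{g(\zeta)=0}\max(r,|\zeta|)\geq\delta_vr^N.
\]
Now let $r\to p^{-1/(p-1)}$.
\end{proof}
\end{lemma}

\subsection{The Product Formula}

We return to arbitrary complex coefficients.

\begin{theorem}\label{Finiteness}
Suppose $\ell$ is normalized and $D(\ell)$ is infinite.
\begin{enumerate}
\item[$(a)$] We have $k=1$ at every point. Thus all finite singular points of \eqref{ode} are regular.
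\item[$(b)$] If $\xi_1\neq\xi_2$, then only finitely many $y_n$ are pinned at both $\xi_1$ and $\xi_2$.
\end{enumerate}

\begin{proof}
Suppose that one of the statements fails. Let $E$ consist of a point with $k\geq2$ in case $(a)$, and of $\xi_1,\xi_2$ in case $(b)$. Infinitely many $y_n$ are pinned at all points of $E$, and we consider only these.\medskip

\underline{Reduction to a number field}: Write $P,Q,R$ as quotients of polynomials with monic denominators. Let $\mathcal{R}\subset\mathbb{C}$ be the $\overline{\mathbb{Q}}$-algebra generated by:
\begin{enumerate}
\item[(i)] the coefficients of these polynomials and the points of $E$;
\item[(ii)] the inverse of the first non-zero Taylor coefficient of each denominator at each point of $E$;
\item[(iii)] $1/P_0$ in case $(a)$, and $1/(\xi_1-\xi_2)$ in case $(b)$.
\end{enumerate}
This algebra is finitely generated. It contains all the $P_j$ and $Q_j$ and, by Lemma \ref{Normalization}, the coefficients of all the $y_n$.

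The algebraic points of a variety over $\overline{\mathbb{Q}}$ are dense in its complex points for the usual topology. Hence there is a $\overline{\mathbb{Q}}$-homomorphism $\sigma:\mathcal{R}\to\overline{\mathbb{Q}}$ such that, at each point of $E$, $\sigma(P_0)\notin\mathbb{Z}$ whenever $P_0\notin\mathbb{Z}$. Applying $\sigma$ preserves \eqref{ode}, \eqref{infinity}, the value of $k$, and the conditions $I_m\neq0$. Also $\sigma(g_0)\neq0$, since otherwise \eqref{recurrence} would give $\sigma(g)=0$, although $g$ is monic. We may therefore assume that $P,Q,R$ and the points of $E$ are defined over a number field $K$.\medskip

$(a)$: Apply Lemma \ref{Archimedean} at the archimedean places, Lemma \ref{Nonarchimedean}$(c)$ at the good places, and Lemma \ref{Nonarchimedean}$(a)$ at the finitely many others. We obtain
\[
0=\sum_vd_v\log|g_0|_v\geq n\log n-Cn,
\]
which is false for large $n$.\medskip

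$(b)$: By $(a)$, $k=1$ at both points. We now call $v$ good if it is good for both points and $|\xi_1-\xi_2|_v=1$. For $i=1,2$, put
\[
\Delta_{i,v}=\log|g_0/\Pi|_v,
\]
where $g_0$ and $\Pi$ are formed at $\xi_i$. Then $\sum_vd_v\Delta_{i,v}=0$.

At an archimedean place $|\Pi|\leq(Cn)^n$, and at a finite place that is not good $|\Pi|\leq C^n$. By Lemmas \ref{Archimedean} and \ref{Nonarchimedean}$(a)$, these finitely many places contribute at least $-Cn$.

Let $v$ be a good place above $p$. If $p>n$, or if the residue class of $P_0$ is not in $\mathbb{F}_p$, then $\Delta_{i,v}\geq0$ by Lemma \ref{Nonarchimedean}$(b)$ and $(c)$. In the remaining case, at least $\lfloor n/p\rfloor$ factors of $\Pi$ are non-units. Since $v$ is unramified, $|\Pi|\leq p^{-\lfloor n/p\rfloor}$. Lemma \ref{Nonarchimedean}$(d)$ and \eqref{Liouville} then give
\begin{equation}\label{gain}
\Delta_{i,v}\geq\frac{n-N_{i,v}}{p}\log p-\frac{n\log p}{p(p-1)}-C\log n,
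\end{equation}
where $N_{i,v}$ counts the zeros of $y_n$ in $0<|x-\xi_i|_v<1$. The first term is non-negative. By Chebyshev's bound for the number of primes, the other two terms, summed over all $p\leq n$, contribute at least $-Cn$.

The discs about $\xi_1$ and $\xi_2$ are disjoint, so
\[
(n-N_{1,v})+(n-N_{2,v})\geq n.
\]
Let $\mathcal{S}$ be the set of primes that split completely in $K$ and lie below good places only. For $p\in\mathcal{S}$ with $p\leq n$, every $v$ above $p$ has residue field $\mathbb{F}_p$, so \eqref{gain} holds for both $i=1$ and $i=2$. Adding all the estimates gives
\[
0=\sum_vd_v(\Delta_{1,v}+\Delta_{2,v})\geq n\sum_{p\in\mathcal{S},\ p\leq n}\frac{\log p}{p}-Cn.
\]
The completely split primes have positive Dirichlet density \cite[Chapter VII, \S13]{Neukirch}. The last sum is therefore unbounded as $n\to\infty$, and we have a contradiction.
\end{proof}
\end{theorem}

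\section{The Classification of Expressions of Laguerre Class\label{Classification}}

\subsection{The Singular Points}

\begin{lemma}\label{Singular Points}
After a translation of $x$, we have $R=(x-\beta)/x^2$ for some $\beta\in\mathbb{C}$. For every $\lambda\in\mathbb{C}$ and every $\xi\neq0$, all solutions of \eqref{ode} are holomorphic at $\xi$.

\begin{proof}
Fix $\xi$. By Theorem \ref{Finiteness}$(a)$, the pole of $R$ at $\xi$ has order at most two.

If the order is two, then $Q_0$ is a non-constant affine function of $n$. The equation $s(s-1)+P_0s+Q_0=0$ forces $s\to\infty$ as $n\to\infty$. Hence $\operatorname{Re}\tau>0$, and $y_n$ is pinned, for all large $n$.

If the order is at most one, then the exponents at $\xi$ do not depend on $\lambda$. Suppose they differ by a positive integer $d$. Run \eqref{recurrence} from the smaller exponent, with $g_0=1$ and with $\lambda$ in place of $n$. At $m=d$ we meet a compatibility condition
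\begin{equation}\label{obstruction}
\Omega_{\xi}(\lambda)=0,
\end{equation}
where $\Omega_{\xi}$ is a polynomial. It holds exactly when a Frobenius series with the smaller exponent exists. When $R$ has a simple pole, $Q_1$ has degree one in $\lambda$ and the other $Q_j$ have degree at most one. By induction, $g_m$ has degree exactly $m$ for $m<d$, and $\Omega_{\xi}$ has degree exactly $d$.

Now suppose that infinitely many $y_n$ are not pinned at $\xi$. Then the exponents are two distinct non-negative integers, and \eqref{obstruction} has infinitely many solutions. Thus $\Omega_{\xi}\equiv0$. It follows that $R$ has no pole at $\xi$ and that all solutions are holomorphic there, for every $\lambda$.

In particular, all but finitely many $y_n$ are pinned at each pole of $R$. By \eqref{infinity}, $R$ has a pole, and by Theorem \ref{Finiteness}$(b)$ it has only one. We move it to $0$. Then $R=(x-\beta)/x^2$. By Theorem \ref{Finiteness}$(b)$ again, only finitely many $y_n$ are pinned at a given $\xi\neq0$, so the preceding paragraph applies to $\xi$.
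\end{proof}
\end{lemma}

\begin{remark}
The proof shows that only finitely many $y_n$ vanish at any given ordinary point. This applies to $L_n^{\alpha}$ for every complex $\alpha$, and to the Type I, II and III polynomials of \cite{LLMS}.
\end{remark}

At a point $\xi\neq0$ the exponents are integers, and so the residue $m_{\xi}$ of $P$ is an integer. We can therefore define $\alpha$ and $\gamma$ by
\begin{equation}\label{parameters}
P=-1+\frac{\alpha+1}{x}+\sum_{\xi\neq0}\frac{m_{\xi}}{x-\xi},\qquad\gamma=\lim_{x\to0}x^2Q(x).
\end{equation}
Then $\ell$ and $\ell_0:=\ell^{\alpha,\beta,\gamma}$ have the same indicial equation \eqref{indicial} at the origin.

\subsection{Construction of the Darboux Transformation}

The next lemma uses the rigidity of the confluent hypergeometric equation. Arguments of this kind go back to Birkhoff; for their use with Schr\"{o}dinger operators, see \cite{Combot}.

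\begin{lemma}\label{Darboux}
The expression $\ell$ is Darboux connected to $\ell_0$.

\begin{proof}
Fix $\lambda$. At infinity, \eqref{ode} has formal solutions with leading terms $x^{\lambda}$ and $e^xx^{-\lambda-\alpha-1-\kappa}$, where $\kappa=\sum m_{\xi}\in\mathbb{Z}$. We use the standard theory of an irregular singular point \cite[Chapter 1]{FIKN}. For $j=0,1,2$ there is a unique fundamental matrix $Y_j$, with columns of the form $(y,y')^{\top}$, having these expansions in the sector
\[
(j-\tfrac12)\pi<\arg x<(j+\tfrac32)\pi.
\]
These matrices satisfy
\[
Y_1=Y_0\begin{pmatrix}1&0\\c_0&1\end{pmatrix},\qquad
Y_2=Y_1\begin{pmatrix}1&c_1\\0&1\end{pmatrix},\qquad
Y_2(xe^{2\pi i})=Y_0(x)\Theta,
\]
where $\Theta=\operatorname{diag}(e^{2\pi i\lambda},e^{-2\pi i(\lambda+\alpha)})$. The monodromy around a large circle therefore has trace
\[
e^{2\pi i\lambda}(1+c_0c_1)+e^{-2\pi i(\lambda+\alpha)}.
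\]
By Lemma \ref{Singular Points}, this is also the monodromy around $0$. Its trace is thus $e^{2\pi is}+e^{2\pi is'}$, where $s,s'$ are the roots of \eqref{indicial}.

The same statements hold for the matrices $\widetilde{Y}_j$ of $\ell_0$, with the same $\Theta$, $s$ and $s'$. Hence the product $c_0c_1$ is the same for the two expressions. Since $s+s'=-\alpha$, it vanishes only if $\lambda-s$ or $\lambda-s'$ is an integer. By \eqref{indicial}, this excludes only countably many $\lambda$.

For any other $\lambda$, multiply the second column of each $Y_j$ by a constant so that the pairs $(c_0,c_1)$ of the two expressions agree. Then $G=Y_j\widetilde{Y}_j^{-1}$ is independent of $j$ and single-valued. It is holomorphic on $\mathbb{C}\setminus\{0\}$ by Lemma \ref{Singular Points}. It has at most polynomial growth at $0$, which is a regular singular point of both equations. The same is true at infinity, where the exponential factors cancel in each sector. So the entries of $G$ are Laurent polynomials. The first row $(f,h)\neq(0,0)$ of $G$ has the property
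\begin{equation}\label{intertwine}
\ell_0[u]=\lambda u\quad\Longrightarrow\quad\ell[fu+hu']=\lambda(fu+hu').
\end{equation}

There are uncountably many such $\lambda$. Hence, for some $M$, we can take $f,h\in x^{-M}\mathcal{P}_{2M}$ for infinitely many of them. After eliminating the higher derivatives of $u$, condition \eqref{intertwine} becomes a finite homogeneous linear system for the coefficients of $f$ and $h$. Its matrix is polynomial in $\lambda$. The system has a non-zero solution for infinitely many $\lambda$, so it has one over $\mathbb{C}(\lambda)$. Clearing denominators gives a non-zero pair
\[
f=\sum_jf_j(x)\lambda^j,\qquad h=\sum_jh_j(x)\lambda^j
\]
satisfying \eqref{intertwine} for every $\lambda$. Put
\[
T=\sum_j\Big(f_j+h_j\frac{d}{dx}\Big)\circ\ell_0^{\,j}.
\]
The non-zero terms have distinct orders, so $T\neq0$. The expression $\ell\circ T-T\circ\ell_0$ annihilates every local eigenfunction of $\ell_0$. These span an infinite-dimensional space, so it is zero.
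\end{proof}
\end{lemma}

\subsection{The Classification Theorem}

\begin{theorem}\label{Main}
Let $\ell$ be an expression of Laguerre class with infinitely many linearly independent polynomial eigenfunctions. After an affine change of $x$ and the replacement of $\ell$ by $c_1\ell+c_2$, exactly one of the following holds.
\begin{enumerate}
\item[$(a)$] The leading coefficient is $-x$, the expression $\ell$ is Darboux connected to a classical Laguerre expression, and $D(\ell)$ contains all but finitely many non-negative integers.
\item[$(b)$] The leading coefficient is $-x^2/(x-\beta)$, and $\ell$ is Darboux connected to $\ell^{\alpha,\beta,\gamma}$, where $\alpha,\beta,\gamma$ are rational and $\beta>0$. The set $D(\ell)$ differs by finitely many elements from
\begin{equation}\label{quadratic set}
\mathbb{N}_0\cap\Big\{\frac{s^2+\alpha s+\gamma}{\beta}\ \Big|\ s\in\mathbb{N}_0\Big\}.
\end{equation}
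\end{enumerate}
In both cases, every solution of $\ell[y]=\lambda y$, for every $\lambda\in\mathbb{C}$, is holomorphic at every point $x\neq0$.

\begin{proof}
Apply Lemmas \ref{Normalization}, \ref{Singular Points} and \ref{Darboux}. The last assertion is part of Lemma \ref{Singular Points}. For $n\in D(\ell)$, the order $s\in\mathbb{N}_0$ of $y_n$ at the origin satisfies
\begin{equation}\label{lattice}
s^2+\alpha s+\gamma=\beta n.
\end{equation}
Conversely, suppose that integers $0\leq s\leq n$ satisfy \eqref{lattice}, and put
\[
\phi=T\big[x^sL_{n-s}^{2s+\alpha}\big].
\]
The kernel of $T$ is finite-dimensional, so $\phi\neq0$ for all large $n$. By \eqref{model eigenfunctions}, $\phi$ is then a rational eigenfunction of $\ell$ with eigenvalue $n$. It has no pole outside the origin, and its order at the origin is $s$ or $s'=-\alpha-s$. If that order is non-negative, then $\phi$ is a polynomial, and its degree is $n$ by Lemma \ref{Normalization}.\medskip

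\underline{The case $\beta=0$}: Equation \eqref{lattice} has a root $s\in\mathbb{N}_0$ that serves for all $n$. If $\phi$ has a pole at $0$, then $s'$ is a negative integer and $\Omega_0(n)=0$. Since $R$ has a simple pole at $0$, the polynomial $\Omega_0$ in \eqref{obstruction} is not zero. Thus every large $n$ belongs to $D(\ell)$. Finally,
\[
\ell_0\circ x^s=x^s\circ(\ell^{2s+\alpha}+s),
\]
so $\ell-s$ is Darboux connected to $\ell^{2s+\alpha}$. This is $(a)$.\medskip

\underline{The case $\beta\neq0$}: By \eqref{lattice}, $D(\ell)$ is contained in \eqref{quadratic set}. The quadratic polynomial in \eqref{quadratic set} takes non-negative integer values at infinitely many integers. Its coefficients are therefore rational, and its leading coefficient is positive. Along \eqref{quadratic set}, $s\to\infty$ as $n\to\infty$, and $s\leq n$ eventually. The order of $\phi$ at $0$ is at least $s-C$, whereas $s'\to-\infty$. So this order is $s$ for large $n$, and $n\in D(\ell)$. This is $(b)$.
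\end{proof}
\end{theorem}

\begin{remark}
The classification is exact. Let $\ell_0$ be a classical Laguerre expression, or a model as in $(b)$ for which \eqref{quadratic set} is infinite. Suppose $\ell\circ T=T\circ\ell_0$ with $T\neq0$, and let $\eta$ be a common denominator of the coefficients of $T$. Then $\eta\circ\ell\circ\eta^{-1}$ has infinitely many polynomial eigenfunctions, by \eqref{model eigenfunctions}.
\end{remark}

A function $\phi$ is \textit{quasi-rational} if $\phi'/\phi$ is rational. Such eigenfunctions are the closed-form states of quasi-exactly solvable models. For the leading coefficient $-x$, the next result says that there is nothing between finitely many such states and exact solvability.

\begin{theorem}\label{Quasi}
Let $\ell[y]=-xy''+a_1y'+a_0y$, where $a_0,a_1\in\mathbb{C}(x)$ are arbitrary. Suppose $\ell$ has quasi-rational eigenfunctions for infinitely many eigenvalues. Then, for some quasi-rational $\omega$, the expression $\omega^{-1}\circ\ell\circ\omega$ falls under Theorem \ref{Main}$(a)$.

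\begin{proof}
After a quasi-rational gauge transformation, the eigenvalue equation is $\phi''=(V-\lambda/x)\phi$ with $V$ rational. The rational function $w=\phi'/\phi$ satisfies $w'+w^2=V-\lambda/x$. We analyze it as in the first case of Kovacic's algorithm \cite{Kovacic}.

Let $\Sigma$ consist of $0$ and the poles of $V$. Outside $\Sigma$, the poles of $w$ are simple, with residue $1$. At a point of $\Sigma$, the principal part of $w$ has at most two possible values, which are determined by the terms of $V-\lambda/x$ with poles of order at least two. The polynomial part of $w$ also has at most two possible values, determined by the polynomial part of $V$. None of these possibilities depends on $\lambda$.

Hence infinitely many of the eigenfunctions have the form $\omega y$, with one fixed quasi-rational $\omega$ and with $y$ a polynomial. Theorem \ref{Main} applies, and the leading coefficient rules out $(b)$.
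\end{proof}
\end{theorem}

\section{A New Sequence of Orthogonal Polynomials: The Lacunary Exceptional Laguerre Polynomials\label{Lacunary}}

\subsection{Definition, Orthogonality and Norms}

For $\beta>0$, the symmetry factor $(x-\beta)x^{\alpha-1}e^{-x}$ of the model \eqref{model} changes sign on $(0,\infty)$. A single Darboux transformation removes this change of sign.

Let $\alpha>-2$ and $\beta>0$ be rational. Put $W(x)=x^{\alpha+1}e^{-x}$ and
\[
B[y]:=-\frac{x^2y'+(\alpha+1-x)xy}{x-\beta}=-\frac{x^2(Wy)'}{(x-\beta)W}.
\]
Then $\ell^{\alpha,\beta,0}[y]=B[y']$. The partner expression
\begin{equation}\label{partner}
\widehat{\ell}^{\,\alpha,\beta}[y]:=(B[y])'=-\left(\frac{x^2(Wy)'}{(x-\beta)W}\right)'
\end{equation}
is of Laguerre class, and its symmetry factor is $W$. Put $n_s=s(s+\alpha)/\beta$ and
\[
S=\{s\in\mathbb{N}\mid n_s\in\mathbb{Z},\ n_s\geq s\}.
\]
This set is infinite, since it contains all large multiples of a suitable integer. We define the \textit{lacunary exceptional Laguerre polynomials} by
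\begin{equation}\label{lacunary definition}
\widehat{L}_s^{\alpha,\beta}(x):=\frac{d}{dx}\Big(x^sL_{n_s-s}^{2s+\alpha}(x)\Big)\qquad(s\in S).
\end{equation}

\begin{theorem}\label{New Class}
The polynomial $\widehat{L}_s^{\alpha,\beta}$ has degree $n_s-1$ and is an eigenfunction of \eqref{partner} with eigenvalue $n_s$. Up to constant factors, there are no other polynomial eigenfunctions. For $s,t\in S$,
\begin{equation}\label{norms}
\int_0^{\infty}\widehat{L}_s^{\alpha,\beta}\widehat{L}_t^{\alpha,\beta}\,x^{\alpha+1}e^{-x}\,dx
=n_s\Big(1-\frac{\beta}{2s+\alpha}\Big)\frac{\Gamma(n_s+s+\alpha+1)}{(n_s-s)!}\,\delta_{s,t}.
\end{equation}

\begin{proof}
Let $u_s=x^sL_{n_s-s}^{2s+\alpha}$. By \eqref{model eigenfunctions}, $B[u_s']=n_su_s$. Differentiating gives the first assertion.

Conversely, let $y$ be an eigenpolynomial of degree $n-1$. The behavior at infinity shows that its eigenvalue is $n\geq1$. Then $u=B[y]/n$ satisfies $u'=y$, so $u$ is a polynomial of degree $n$ with $\ell^{\alpha,\beta,0}[u]=nu$. Its order $s$ at the origin satisfies $s(s+\alpha)=\beta n$ and $1\leq s\leq n$. Thus $s\in S$, and $u$ is a multiple of $u_s$ by Lemma \ref{Normalization}.

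The equation $B[u_s']=n_su_s$ can be written as
\[
-(Wu_s')'=n_s(x-\beta)x^{\alpha-1}e^{-x}u_s.
\]
Multiply by $u_t$ and integrate by parts. The boundary term at $0$ is $O(x^{\alpha+s+t})$ and vanishes, so
\[
\int_0^{\infty}u_s'u_t'W\,dx=n_s\int_0^{\infty}u_su_t(x-\beta)x^{\alpha-1}e^{-x}\,dx.
\]
Both integrals are symmetric in $s$ and $t$, and $n_s\neq n_t$ when $s\neq t$. This proves orthogonality.

For $s=t$, put $\mu=2s+\alpha>0$ and $j=n_s-s$. The classical norm formula and the identity $L_j^{\mu}=\sum_{i\leq j}L_i^{\mu-1}$ \cite[(5.1.1) and (5.1.13)]{Szego} give
\[
\int_0^{\infty}(L_j^{\mu})^2x^{\mu}e^{-x}dx=\frac{\Gamma(j+\mu+1)}{j!},\qquad
\int_0^{\infty}(L_j^{\mu})^2x^{\mu-1}e^{-x}dx=\frac{\Gamma(j+\mu+1)}{\mu\,j!}.
\]
Formula \eqref{norms} follows.
\end{proof}
\end{theorem}

These polynomials satisfy (a)--(d) of the Introduction with $A$ infinite. The weight is classical. The coefficients of \eqref{partner} have a pole at the interior point $x=\beta$, but all solutions of the eigenvalue equation are holomorphic there, by Theorem \ref{Main}.

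\subsection{A M\"{u}ntz Theorem}

The sufficiency half of the next proof follows the invariant subspace argument used in \cite{LLMS} for the Type III polynomials.

\begin{theorem}\label{Muntz}
Let $\ell$ be an expression of Laguerre class with real coefficients, with $a_2(0)=0$ and with $D(\ell)$ infinite. Suppose $W$ is positive and real-analytic on $(0,\infty)$, has finite moments, and satisfies $(a_2W)'=a_1W$. Then the polynomial eigenfunctions of $\ell$ are orthogonal in $L^2((0,\infty);W)$. They are complete if and only if
\[
\sum_{n\in D(\ell),\ n\geq1}\frac1n=\infty,
\]
and this happens if and only if only finitely many degrees are missing.

\begin{proof}
Normalize $\ell$. The rescaling of $x$ is by a real factor, and this factor is positive because $W$ has finite moments. No translation is needed, since $a_2$ has only one zero. By \eqref{parameters}, $W$ is $x^{\alpha}e^{-x}$ times a rational function. Lagrange's identity is
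\[
W\big(\ell[f]h-f\ell[h]\big)=\big(a_2W(f'h-fh')\big)'.
\]
Suppose $f,h,\ell[f],\ell[h]$ are analytic on $(0,\infty)$. Then the function $a_2W(f'h-fh')$ is meromorphic there and has an analytic derivative, so it has no poles. It tends to $0$ at both ends if $f,h,f',h'$ are bounded near $0$ and have polynomial growth. Thus $\ell$ is symmetric on such functions. In particular, the $y_n$ are orthogonal.

By Theorem \ref{Main}, the series diverges in case $(a)$ and converges in case $(b)$. We treat the two cases in turn.\medskip

\underline{Case $(a)$}: The span $\mathcal{U}$ of the $y_n$ has finite codimension in $\mathcal{P}$. For each pole $\xi$ of a coefficient of $\ell$, let $\mathcal{U}_{\xi}$ be the closure of $\mathcal{U}$ in $\mathbb{C}[[x-\xi]]$. It is invariant under $\ell$. All but finitely many orders of vanishing at $\xi$ occur in $\mathcal{U}$, so $\mathcal{U}_{\xi}$ contains $(x-\xi)^M\mathbb{C}[[x-\xi]]$ for some $M$.

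Let $\mathcal{V}$ be the space of polynomials lying in every $\mathcal{U}_{\xi}$. It contains $\eta\mathcal{P}$ for some non-zero polynomial $\eta$. The expression $\ell$ maps each finite-dimensional space $\mathcal{V}\cap\mathcal{P}_n$ into itself and is symmetric on it. Hence $\mathcal{V}$ is spanned by eigenpolynomials, and $\eta\mathcal{P}\subset\mathcal{U}$.

If $f$ is orthogonal to $\mathcal{U}$, then all moments of $\overline{f}\eta W$ vanish. This function is integrable against $e^{x/4}$, so its Fourier transform is analytic in a strip and vanishes identically. Thus $f=0$.\medskip

\underline{Case $(b)$}: For large $j\in\mathbb{N}$, let $s_j$ be the larger root of
\[
s^2+\alpha s+\gamma=\beta(s+j).
\]
Then $s_j\to\infty$ and $0<s_{j+1}-s_j\to0$, so infinitely many $s_j$ are not integers. For all but finitely many of these, the function
\[
\phi=T\big[x^{s_j}L_j^{2s_j+\alpha}\big]
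\]
is non-zero, and $\phi,\phi'$ are bounded near $0$ and have polynomial growth. By Theorem \ref{Main}, $\phi$ is analytic on $(0,\infty)$. It is an eigenfunction in $L^2((0,\infty);W)$ whose eigenvalue $s_j+j$ is real and not an integer. It is therefore orthogonal to every $y_n$, and the system is not complete.
\end{proof}
\end{theorem}

\begin{remark}\label{Limits}
The proof of Theorem \ref{Finiteness} depends on the lower bound $n^nC^{-n}$ in Lemma \ref{Archimedean}. For the Hermite class the corresponding size is only about $n^{n/2}$, and for the Jacobi class it is exponential in $n$. The argument then gives no contradiction, and we leave these classes open.

The answer in the Jacobi class must allow other sets of degrees. Whenever $2s^2=n(n+1)$, the polynomial $u=x^sP_{n-s}^{(2s,0)}(1-2x)$, formed from a Jacobi polynomial, satisfies
\[
-\frac{2x}{2x-1}\big(x(1-x)u'\big)'=n(n+1)u.
\]
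The degrees $n=1,8,49,288,\ldots$ come from a Pell equation.
\end{remark}

\section{Appendix}

We list the first lacunary exceptional Laguerre polynomials \eqref{lacunary definition} for three choices of the parameters.

For $\alpha=0$ and $\beta=1$, the degrees are $s^2-1$, the weight is $xe^{-x}$, and the differential equation is
\[
-\Big(\frac{x^2y'}{x-1}\Big)'+(xy)'=s^2y.
\]
The first polynomials are
\begin{align*}
\widehat{L}_1^{0,1}(x)&=1\\
\widehat{L}_2^{0,1}(x)&=2x^3-18x^2+30x\\
\widehat{L}_3^{0,1}(x)&=\tfrac{1}{80}x^8-\tfrac45x^7+\tfrac{77}{4}x^6-220x^5+\tfrac{2475}{2}x^4-3168x^3+2772x^2.
\end{align*}

For $\alpha=1$ and $\beta=2$, the degrees are $s(s+1)/2-1$ and the weight is $x^2e^{-x}$:
\begin{align*}
\widehat{L}_1^{1,2}(x)&=1\\
\widehat{L}_2^{1,2}(x)&=-3x^2+12x\\
\widehat{L}_3^{1,2}(x)&=-x^5+25x^4-180x^3+360x^2.
\end{align*}

For $\alpha=-1$ and $\beta=2$, the degrees are $s(s-1)/2-1$ with $s\geq3$, and the weight is $e^{-x}$:
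\begin{align*}
\widehat{L}_3^{-1,2}(x)&=3x^2\\
\widehat{L}_4^{-1,2}(x)&=3x^5-45x^4+144x^3.
\end{align*}

\end{document}
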